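\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}
\newcommand{\eps}{\varepsilon}

\title{Two-Bend 3D Orthogonal Drawings of\\ Almost All Degree-Six Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that every graph of maximum degree six and girth at least 46 has a three-dimensional orthogonal grid drawing with at most two bends per edge, and that the same holds for almost all 6-regular graphs. More generally, two bends suffice whenever all subgraphs up to a fixed size have average degree less than three. No 6-regular graph can be drawn with fewer than two bends on every edge. This answers the two-bend problem of Eades, Symvonis, and Whitesides for all graphs that avoid a finite list of dense subgraphs. The problem for arbitrary graphs remains open.
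\end{abstract}

\section{Introduction}

A \emph{three-dimensional orthogonal drawing} of a simple graph places the vertices at distinct points of $\mathbb{Z}^3$ and routes the edges along grid lines, so that no edge passes through a vertex and two edges meet only at a common endpoint. Such a drawing exists exactly when the maximum degree is at most six. At degree six its $90^\circ$ angles are the best that any drawing in space can achieve, and the main remaining question is how many bends each edge needs.

Three bends per edge are always enough~\cite{ESW,PT}. Eades, Symvonis, and Whitesides~\cite{ESW} raised the question of whether two are enough. It is now known as the \emph{two-bend problem}, and is Problem~46 of The Open Problems Project~\cite{DO}; see also~\cite{WoodLB}. Wood~\cite{WoodTCS} proved that two bends suffice for maximum degree five, and that an average of $2\frac27$ bends per edge suffices for maximum degree six. Eppstein, L\"offler, Mumford, and N\"ollenburg~\cite{ELMN} recall the problem in their study of its analogues for degrees three and four, where the optimal angles are $120^\circ$ and about $109.5^\circ$. For 6-regular graphs, the positive results recorded with the problem concern four individual graphs: $K_7$, $K_{2,2,2,2}$, $K_{3,3,3}$, and $K_{6,6}$~\cite{DO,WoodThesis}. We know of no earlier result for a general class of 6-regular graphs.

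Wood's algorithms put the vertices in \emph{general position}, meaning that no two of them share a coordinate. A two-bend edge then has one segment parallel to each axis, and leaves each endpoint heading towards the other. Felsner, Kaufmann, and Valtr~\cite{FKV} characterized the graphs with the analogous one-bend drawings in the plane, using Eulerian orientations and harmonic functions. They also applied these tools in higher dimensions, including to drawings with a vertex at infinity. However, general position cannot work for any 6-regular graph. One edge must leave the highest vertex upwards and come back down. This already takes two bends, and with only two bends the edge is confined to an axis-parallel plane. Thus some vertices must be aligned in each of the six extreme directions, and the aligned vertices must still be able to use all of their other edges without crossings.

In this paper we find a way to create these alignments that imposes no condition on the coordinates of the rest of the drawing. We show:
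\begin{itemize}
\item There is a constant $L$ such that a graph of maximum degree six has a two-bend orthogonal drawing whenever its subgraphs with at most $L$ vertices have average degree less than three. The drawing fits in an $O(n)\times O(n)\times O(n)$ grid and can be found in expected polynomial time. Theorem~\ref{thm:main} is more general, and allows average degrees close to four.
\item Every graph of maximum degree six and girth at least $46$ has such a drawing.
\item The fraction of labeled 6-regular graphs on $n$ vertices that have such a drawing tends to one as $n$ grows.
\end{itemize}
By the observation about the highest vertex, the bound of two bends is optimal for every 6-regular graph that these results cover. They fall short of a full solution to the two-bend problem, because they do not apply to graphs with small dense subgraphs such as $K_4$.

\section{Two-bend drawings from layouts in general position}
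\label{sec:poles}

Our plan is to set aside a few vertices, draw the others in general position, and then attach the missing vertices from the outside. The edges to the missing vertices are represented in the meantime by rays, much like the extension rays of~\cite{ELMN}. The key fact is that six parallel rays in general position can \emph{always} be joined to a single new vertex with two bends each.

Throughout, $G$ is a simple graph with $n$ vertices and maximum degree at most six. Each edge $uv$ gives two \emph{arcs}, $(u,v)$ and $(v,u)$. There are three \emph{axes} $x,y,z$ and six \emph{directions} $\pm x,\pm y,\pm z$.

A \emph{pole system} is a set of vertices, called \emph{poles}, each labeled with a direction, such that no two poles are adjacent and no two poles with the same direction have a common neighbor. The other vertices are \emph{ordinary}. A \emph{layout} places the ordinary vertices at integer points in general position, and gives each arc $(v,u)$ with $v$ ordinary a direction, its \emph{port}, with the following properties:
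\begin{itemize}
\item The arcs leaving a vertex have distinct ports.
\item If $u$ is ordinary, the port of $(v,u)$ points towards $u$; for instance, the port $+x$ requires $x(u)>x(v)$. Moreover, the ports of $(v,u)$ and $(u,v)$ have different axes.
\item If $u$ is a pole, the port of $(v,u)$ is the direction of $u$.
\end{itemize}
A layout determines a \emph{curve} for every edge. For an edge between ordinary vertices, the curve is the path with one segment parallel to each axis that leaves both endpoints through their ports. For an edge from an ordinary vertex $v$ to a pole, it is the ray from $v$ in the direction of the pole. The curves may cross, but this can be repaired by exchanging ports, a technique that we take from Wood~\cite{WoodTCS}.

\begin{lemma}\label{lem:uncross}
The ports of any layout can be changed, without moving the vertices, to give a layout in which no curve passes through a vertex and two curves meet only at a common endpoint.
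\end{lemma}

\begin{proof}
At every point of a curve, at least two of the three coordinates are coordinates of ordinary endpoints of that curve. By general position, no other vertex lies on the curve.

Suppose that two curves meet at a point $q$ that is not a vertex. In some axis, say $x$, the point $q$ agrees with an ordinary endpoint of each curve. By general position these are the same vertex $v$, and $q$ lies in the plane $x=x(v)$. A curve that leaves $v$ parallel to the $x$-axis meets this plane only in $v$. For any other curve from $v$, the part in the plane is its first segment or ray, followed by its middle segment exactly when the port at the other end has axis $x$.

The first segments lie on distinct half-lines from $v$, and a middle segment touches these half-lines only where it starts. Parallel middle segments lie on opposite sides of $v$. So $q$ is a crossing of two perpendicular middle segments: one edge $vu$ leaves $v$ along $y$ and continues along $z$, and another edge $vw$ leaves $v$ along $z$ and continues along $y$. Since they cross, $y(u)$ lies strictly between $y(v)$ and $y(w)$, and $z(w)$ lies strictly between $z(v)$ and $z(u)$.

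Exchange the ports of $(v,u)$ and $(v,w)$. Both ports still point towards their targets, and both opposite arcs have axis $x$, so the result is a layout. The combined length of the two middle segments drops from $|z(u)-z(v)|+|y(w)-y(v)|$ to $|y(u)-y(v)|+|z(w)-z(v)|$. The total length of all middle segments is a nonnegative integer, so repeating this step eventually removes all crossings.
\end{proof}

\begin{lemma}\label{lem:poles}
If $G$ has a layout for some pole system, then $G$ has an orthogonal drawing with at most two bends per edge in an $O(n)\times O(n)\times O(n)$ grid. The drawing can be computed from the layout in polynomial time.
\end{lemma}

\begin{proof}
Attach dummy vertices of degree one to the poles until every pole has six neighbors, and add them to the layout as ordinary vertices with unused coordinates. They will be deleted at the end. Replace all coordinates by their ranks, so that the ordinary vertices lie in a cube $[1,M]^3$ with $M\le 6n$. Now apply Lemma~\ref{lem:uncross}, which takes $O(n^2)$ exchanges. The edges between ordinary vertices are drawn as their curves, all of which lie in the cube.

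We describe how to draw the poles with direction $+x$; the other five directions are symmetric. Let $r$ be the $j$th such pole, and put $h=M+3j$. Among the six neighbors of $r$, let $v_5$ have the smallest and $v_6$ the largest $z$-coordinate. Call the other four $v_1,\dots,v_4$ in order of increasing $y$-coordinate. Writing $v_i=(x_i,y_i,z_i)$, we have
\[
y_1<y_2<y_3<y_4
\qquad\text{and}\qquad
z_5<z_i<z_6\quad(1\le i\le4).
\]
Place $r$ at $(h,y_2,z_4)$, and route its edges as follows.
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\text{neighbor}&\text{direction at }r&\text{first bend}&\text{second bend}\\ \hline
v_1&-y&(h,y_1,z_4)&(h,y_1,z_1)\\
v_3&+y&(h,y_3,z_4)&(h,y_3,z_3)\\
v_5&-z&(h,y_2,z_5)&(h,y_5,z_5)\\
v_6&+z&(h,y_2,z_6)&(h,y_6,z_6)\\
v_2&-x&(h-1,y_2,z_4)&(h-1,y_2,z_2)\\
v_4&+x&(h+1,y_2,z_4)&(h+1,y_4,z_4)
\end{array}
\]
We call the first two segments of route $i$ its \emph{hook}. The third segment is part of the ray from $v_i$, so it meets no other curve of the layout except at $v_i$.

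The six hooks meet only in $r$. Indeed, hooks $2$ and $4$ leave the plane $x=h$ on opposite sides, and the other four stay in it. Within that plane, hooks $1$ and $3$ leave the line $y=y_2$ on opposite sides and stay strictly between the lines $z=z_5$ and $z=z_6$. Hooks $5$ and $6$ follow the line $y=y_2$ in opposite directions and then follow the lines $z=z_5$ and $z=z_6$.

Next we compare the hooks with the third segments in direction $+x$, including those of other poles. Project onto the $yz$-plane, where the ray from a vertex becomes a point. The second segment of hook $i$ projects into the line $y=y_i$ or the line $z=z_i$, which contains the projection of no ordinary vertex other than $v_i$. The first segments of hooks $2$ and $4$ project to $(y_2,z_4)$, which is not the projection of any ordinary vertex. The first segments of hooks $1$ and $3$ project into the line $z=z_4$, but they miss $(y_4,z_4)$ because $y_3<y_4$. The first segments of hooks $5$ and $6$ project into the line $y=y_2$, and one of them passes over $(y_2,z_2)$. However, it lies in the plane $x=h$, whereas the third segment of route $2$ stops at $x=h-1$.

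Finally, the hooks of $r$ lie in the box $[h-1,h+1]\times[1,M]^2$. The corresponding boxes of different poles are disjoint, and this box is also disjoint from the cube and from all rays with directions other than $+x$. So there are no other intersections. All coordinates are $O(n)$.
\end{proof}

\section{Layouts from axis assignments}
\label{sec:axes}

To find a layout, we first choose only the axis of each port, and then compute the three coordinates independently of each other. This follows the approach of Felsner, Kaufmann, and Valtr~\cite{FKV}.

Given a pole system, an \emph{axis assignment} gives an axis to each arc that leaves an ordinary vertex, with the following properties:
\begin{itemize}
\item At most two arcs of each axis leave any vertex.
\item The two arcs of an edge between ordinary vertices have different axes.
\item An arc into a pole has the axis of the direction of that pole.
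\end{itemize}
A vertex that is the tail of two $x$-arcs needs one of their heads on each side of it. We record these requirements in a digraph $D_x$, whose nodes are the ordinary vertices and two additional nodes $s$ and $t$. A vertex with two outgoing $x$-arcs keeps them in $D_x$, except that a head that is a pole is replaced by $s$ if its direction is $-x$ and by $t$ if its direction is $+x$. Every other ordinary vertex instead receives an arc to $s$ and an arc to $t$. Thus every ordinary vertex has exactly two distinct out-neighbors in $D_x$. We define $D_y$ and $D_z$ in the same way.

A \emph{trap} in one of these digraphs is a nonempty set $S$ of ordinary vertices that has at most one out-neighbor outside $S$. The following lemma is an application of the directed $s$-$t$ numberings of Cheriyan and Reif~\cite{CR}. We include a direct proof.

\begin{lemma}\label{lem:order}
If none of $D_x$, $D_y$, and $D_z$ has a trap, then $G$ has a layout, and it can be found in polynomial time.
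\end{lemma}

\begin{proof}
We list the ordinary vertices one at a time, working in $D_x$. Let $U$ be the set of those not yet listed. We maintain the invariant that every vertex of $U$ has a path to $t$ within $U\cup\{t\}$. This holds at the start, since otherwise the vertices that cannot reach $t$ would form a trap.

Suppose that $U$ is nonempty. Call a vertex of $U$ \emph{available} if it has an arc to $s$ or to a listed vertex. There is an available vertex, because $U$ is not a trap. For $v\in U$, let $T(v)$ be the set of vertices in $U\setminus\{v\}$ all of whose paths to $t$ within $U\cup\{t\}$ pass through $v$. Choose an available vertex $v$ for which $T(v)$ is smallest.

We claim that $T(v)$ is empty. An arc from $T(v)$ that ends in $U\cup\{t\}$ must end in $T(v)\cup\{v\}$. So if $T(v)$ is nonempty, then, not being a trap, it contains an available vertex $u$. Within $U\cup\{t\}$, a shortest path from $v$ to $t$ avoids $u$, and every path from $T(u)$ to $t$ visits $u$ and afterwards $v$. Hence $T(u)\subseteq T(v)\setminus\{u\}$, contrary to the choice of $v$.

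We can therefore list $v$ next and keep the invariant. One out-neighbor of $v$ is $s$ or was listed earlier. The other, which begins its path to $t$, is $t$ or will be listed later.

Let $x(v)$ be the position of $v$ in the completed list. If $v$ has two outgoing $x$-arcs, give the port $-x$ to the one that leads to $s$ or to an earlier vertex, and the port $+x$ to the other. If $v$ has only one, give it whichever of $\pm x$ its head requires. Doing the same for $y$ and $z$ produces a layout.
\end{proof}

For instance, label one side of $K_{6,6}$ with the six directions. Every vertex on the other side then has arcs to $s$ and $t$ in all three digraphs, so Lemmas~\ref{lem:poles} and~\ref{lem:order} recover the known fact that $K_{6,6}$ has a two-bend drawing.

\section{Two-bend drawings of locally sparse graphs}
\label{sec:sparse}

It remains to choose poles and axes so that there are no traps. We start from a fixed assignment and choose poles at random. There are three difficulties:
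\begin{itemize}
\item The arcs into a pole must all have the same axis, so the assignment has to be repaired near each pole (Lemma~\ref{lem:repair}).
\item A small trap is unlikely to contain a pole. We show that it would yield a small dense subgraph, which our hypothesis excludes (Lemma~\ref{lem:dense}).
\item Repairs for one axis can create traps for another, and there are exponentially many sets that might become large traps. We avoid all of them at once with the local lemma (Lemma~\ref{lem:random}).
\end{itemize}

Fix $0<\eps\le 1/2$. A graph with $k\ge4$ vertices is \emph{$\eps$-dense} if it has at least $2k-\max\{2,\eps k\}$ edges. In particular, a graph is $1/2$-dense exactly when its average degree is at least three. Put $R=\lceil 2/\eps\rceil-2$, so that $R\ge2$ and $2/(R+2)\le\eps$. We write $N[S]$ for the set of vertices of $G$ that belong to $S$ or have a neighbor in $S$.

Our starting assignment $c_0$ comes from a decomposition into three cycle covers, as in the three-bend algorithm of~\cite{ESW}. Use an Euler tour to orient $G$ with all indegrees and outdegrees at most three. Splitting each vertex into an incoming and an outgoing copy gives a bipartite graph of maximum degree three. By K\H{o}nig's edge coloring theorem, we can color the edges with $x,y,z$ so that at each vertex the outgoing edges have distinct colors, and so do the incoming edges. For an edge of color $a$ oriented from $v$ to $u$, let $c_0(v,u)=a$, and let $c_0(u,v)$ be the successor of $a$ in the cyclic order $x,y,z$. Define the \emph{type} of the arc $(v,u)$ to be the ordered pair $(c_0(v,u),c_0(u,v))$. Then every type consists of two different axes, and the arcs leaving any one vertex have distinct types.

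A \emph{labeling} declares each vertex to be either ordinary or a pole with one of the six directions. It is \emph{separated} if any two poles are at distance greater than $2R$ in $G$, in which case the poles form a pole system. For every labeling, separated or not, we define an axis $c(v,u)$ for each arc with $v$ ordinary. It equals $c_0(v,u)$, with the following exception. Suppose that $v$ is adjacent to exactly one pole $r$, that the direction of $r$ has axis $a$, and that $c_0(v,r)=b\ne a$. Let $a'$ be the third axis. Then we set $c(v,r)=a$, and if $v$ has an outgoing arc of type $(a,a')$, we change the axis of that arc to $b$. Note that the axes of the arcs leaving $v$ depend only on the labels of the neighbors of $v$.

\begin{lemma}\label{lem:repair}
For a separated labeling, $c$ is an axis assignment.
\end{lemma}

\begin{proof}
Each ordinary vertex is adjacent to at most one pole, so all arcs into poles have the right axis. Consider a vertex $v$ at which the exception applies. Its outgoing $a$-arcs are now $(v,r)$ and possibly an arc of type $(a,b)$. It has lost one $b$-arc and gained at most one, and its $a'$-arcs are unchanged. So it has at most two outgoing arcs of each axis.

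Now let $uv$ be an edge between ordinary vertices. If just one of its arcs has changed, then that arc has axis $b$ and its opposite has axis $a'\ne b$. If both had changed, then the poles adjacent to $u$ and to $v$ would be at distance at most three, and so would be the same pole. Both arcs would then have had the axis of this pole in $c_0$, which is impossible.
\end{proof}

Next we describe events that witness a trap. Consider triples $(d,S,W)$, where $d$ is a direction, $S$ is a nonempty set of vertices, and $W\subseteq N[S]\setminus S$ has at most one element. Let $a$ be the axis of $d$. We say that the triple \emph{occurs} in a labeling if the following hold, with axes given by $c$:
\begin{enumerate}
\item[(i)] All vertices of $S$ are ordinary, and $N[S]$ contains no pole with direction $d$.
\item[(ii)] The $a$-arcs within $S$ make $S$ strongly connected.
\item[(iii)] The ordinary vertices outside $S$ that are heads of $a$-arcs from $S$ form exactly the set $W$.
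\end{enumerate}
Whether a triple occurs depends only on the labels in $N[S]$.

\begin{lemma}\label{lem:dense}
If the axis assignment $c$ of a separated labeling has a trap, then some triple $(d,S,W)$ occurs for which $G$ has an $\eps$-dense subgraph with all its vertices in $N[S]$.
\end{lemma}

\begin{proof}
Let $S$ be an inclusion-minimal trap, say in $D_x$. No vertex of $S$ has arcs to both $s$ and $t$, so each has two outgoing $x$-arcs. The set $S$ is strongly connected, because a strong component with no arcs to the rest of $S$ is itself a trap. At least one of $s$ and $t$ is not an out-neighbor of $S$; let $d$ be $-x$ or $+x$ accordingly. Every arc into a pole with direction $d$ is an $x$-arc, so no such pole is adjacent to $S$. Thus $(d,S,W)$ occurs, where $W$ consists of the ordinary out-neighbor of $S$ if there is one.

Let $Q$ be the set of vertices outside $S$ that are heads of $x$-arcs from $S$. Either $|Q|\le1$, or $Q$ consists of poles. The $2|S|$ arcs of axis $x$ with tails in $S$ lie on distinct edges. These edges form a connected subgraph $H$ on $S\cup Q\subseteq N[S]$, with $k=|S|+|Q|$ vertices and $2k-2|Q|$ edges. If $|Q|\le 1$, then $H$ has at least $2k-2$ edges. As $H$ is simple and has an edge, this forces $k\ge4$, and $H$ is $\eps$-dense.

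Suppose instead that $|Q|\ge2$. Every vertex of $S$ has an out-neighbor in $S$, and by strong connectivity also an in-neighbor in $S$. The two are distinct, because opposite arcs have different axes. Consider the ball of radius $R$ in $H$ around a pole $q\in Q$. It contains $q$, a neighbor $v\in S$ of $q$, and two neighbors of $v$ in $S$. It also contains a vertex at each distance $3,\dots,R$ from $q$, since $H$ is connected and has another pole at distance greater than $2R$. So each of these balls has at least $R+2$ vertices. The balls are disjoint, and hence $|Q|\le k/(R+2)$. Therefore $H$ has at least $2k-\eps k$ edges, and is again $\eps$-dense.
\end{proof}

The next lemma makes no sparsity assumption. Its proof uses the Lov\'asz local lemma~\cite{EL} in the algorithmic form of Moser and Tardos~\cite{MT}, which we recall. Consider finitely many \emph{bad events}, each determined by a specified subset of a family of independent random variables. Suppose that there are numbers $0\le\mu(A)<1$ with
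\begin{equation}\label{eq:lll}
\Pr[A]\le\mu(A)\prod_{B}(1-\mu(B))
\end{equation}
for every bad event $A$, where $B$ ranges over the other bad events that share a variable with $A$. Then some outcome avoids all bad events. It is found by repeatedly resampling the variables of a bad event that occurs, and the expected number of resamplings is at most $\sum_A\mu(A)/(1-\mu(A))$.

\begin{lemma}\label{lem:random}
There is a constant $L=L(\eps)$ such that every graph of maximum degree at most six has a separated labeling in which no triple $(d,S,W)$ with $|N[S]|>L$ occurs. Such a labeling can be found in expected polynomial time. For $\eps=1/2$ we may take $L=1.5\cdot10^7$.
\end{lemma}

\begin{proof}
Any vertex has at most $K=\frac32(5^{2R}-1)$ other vertices within distance $2R$. Put $p=1/(144K)$ and $\eta=p/2$. Label the vertices independently, giving each of the six directions probability $p$, and making the vertex ordinary otherwise. There are two kinds of bad events: that two given vertices at distance at most $2R$ are both poles, and that a given triple $(d,S,W)$ with $|N[S]|>L$ occurs. The variables of these events are the labels of the two vertices and the labels in $N[S]$, respectively.

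For a bad event $A$ with $m$ variables, let $\mu(A)=\Pr[A]\,(1-\eta)^{-m}$. We will show that, for every vertex $v$,
\begin{equation}\label{eq:load}
\sum_{A\text{ involves }v}\mu(A)\le\eta .
\end{equation}
This implies that the product of $1-\mu(B)$ over the events $B$ involving any one vertex is at least $1-\eta$. The product in~\eqref{eq:lll} is then at least $(1-\eta)^m$, and so \eqref{eq:lll} holds.

Events of the first kind contribute at most $K(6p)^2(1-\eta)^{-2}\le p/3$ to~\eqref{eq:load}. For the second kind, fix a direction $d$ with axis $a$, a vertex $u$, and an integer $m$. Let $\mathcal F$ be the family of triples $(d,S,W)$ with $u\in S$ and $|N[S]|=m$.

We claim that at most $m$ triples of $\mathcal F$ occur in any one labeling. By (ii) and (iii), the set $S$ of an occurring triple consists of the vertices reachable from $u$ along $a$-arcs using only ordinary vertices outside $W$. So it is enough to count the possibilities for $W$. Run one fixed breadth-first search from $u$ along the $a$-arcs between ordinary vertices. If $W=\{w\}$, then the search finds $w$, and every vertex found before $w$ lies in $S$. Hence $w$ is among the first $|S|+1\le m$ vertices found, and $w\ne u$. Together with the case $W=\emptyset$, this gives at most $m$ possibilities, as claimed.

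Let $\Pr'$ be the distribution obtained by conditioning each label, independently, to be different from $d$. A triple in $\mathcal F$ depends on $m$ labels, and by (i) it can occur only if none of them is $d$. Its probability is therefore $(1-p)^m$ times its probability under $\Pr'$. By the claim, the probabilities under $\Pr'$ sum to at most $m$. Since $1-p\le(1-\eta)^2$, we obtain
\[
\sum_{A\in\mathcal F}\mu(A)\le m\,(1-p)^m(1-\eta)^{-m}\le m\,(1-\eta)^m .
\]

If $v\in N[S]$, then $S$ contains $v$ or one of its neighbors. This leaves at most seven choices for $u$, and there are six choices for $d$. Events of the second kind therefore contribute at most
\begin{equation}\label{eq:tail}
42\sum_{m>L}m(1-\eta)^m\le 42\,e^{-\eta L}\left(\frac L\eta+\frac1{\eta^2}\right)
\end{equation}
to~\eqref{eq:load}. For sufficiently large $L$ this is at most $p/6$, which proves~\eqref{eq:load}. When $\eps=1/2$ we have $R=2$, $K=936$, and $\eta=1/269568$. With $L=1.5\cdot10^7$ we get $\eta L>55$, and the right side of~\eqref{eq:tail} is less than $10^{-9}$, whereas $p/6>10^{-6}$.

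By~\eqref{eq:load}, the expected number of resamplings is at most $\eta n/(1-\eta)\le n$. An occurring triple is determined by $d$, $W$, and any one vertex of $S$. So we can find an occurring bad event, if there is one, in polynomial time.
\end{proof}

\begin{theorem}\label{thm:main}
For every $0<\eps\le1/2$ there is a constant $L$ with the following property. If an $n$-vertex graph $G$ of maximum degree at most six has no $\eps$-dense subgraph with at most $L$ vertices, then $G$ has a three-dimensional orthogonal drawing with at most two bends per edge in an $O(n)\times O(n)\times O(n)$ grid. The drawing can be found in expected polynomial time. In particular, such a drawing exists if every subgraph of $G$ with at most $1.5\cdot10^7$ vertices has average degree less than three.
\end{theorem}

\begin{proof}
Take $L$ and the separated labeling from Lemma~\ref{lem:random}. By Lemma~\ref{lem:repair}, $c$ is an axis assignment for its poles. If $c$ had a trap, Lemma~\ref{lem:dense} would give an occurring triple $(d,S,W)$ and an $\eps$-dense subgraph within $N[S]$. Our hypothesis on $G$ would then imply $|N[S]|>L$, contrary to the choice of the labeling. So there is no trap. Lemma~\ref{lem:order} gives a layout, and Lemma~\ref{lem:poles} turns it into the required drawing. The last statement is the case $\eps=1/2$.
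\end{proof}

\begin{corollary}
Every graph of maximum degree at most six and girth at least $46$ has a three-dimensional orthogonal drawing with at most two bends per edge.
\end{corollary}

\begin{proof}
Alon, Hoory, and Linial~\cite{AHL} proved that a graph with average degree at least $\delta\ge2$ and girth at least $2g$ has at least $2\sum_{i=0}^{g-1}(\delta-1)^i$ vertices. For $\delta=3$ and $g=23$, this is $2^{24}-2>1.5\cdot10^7$. So Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}
With probability tending to one as $n\to\infty$, a uniformly random 6-regular graph on $n$ labeled vertices has a three-dimensional orthogonal drawing with at most two bends per edge.
\end{corollary}

\begin{proof}
For any fixed graph $H$ with more edges than vertices, the probability that a random 6-regular graph contains a copy of $H$ tends to zero~\cite{Wormald}. There are only finitely many graphs with at most $1.5\cdot10^7$ vertices and average degree at least three, and each has more edges than vertices. Thus the hypothesis of Theorem~\ref{thm:main} holds with probability tending to one.
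\end{proof}

\section{Conclusions}

We have shown that two bends per edge, the fewest that any 6-regular graph allows, suffice for the three-dimensional orthogonal drawing of all locally sparse graphs of maximum degree six. These include the graphs of large girth and almost all 6-regular graphs. Any counterexample to the two-bend problem must contain a subgraph of bounded size and average degree at least three. Several questions remain:
\begin{itemize}
\item Do two bends suffice for every graph of maximum degree six? Lemma~\ref{lem:random} eliminates the large traps in any graph, so only traps of bounded size stand in the way of our construction. Poles alone cannot be the whole answer: a 6-regular graph needs six independent poles, one for each direction, and $K_7$ has room for only one.
\item We have not tried to optimize the constant $46$. Can the method be extended to all triangle-free graphs, or to all bipartite graphs?
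\item Our drawings have cubic volume. Do almost all 6-regular graphs have two-bend drawings of volume $o(n^3)$?
\end{itemize}

\end{document}
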